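# Isometries between plane posets and permutations over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy proved that, over a field, the Hopf algebras of plane posets and of special plane posets admit a homogeneous isometric isomorphism exactly when 2 is invertible and −1 is a square. We prove this criterion over every commutative ring, with an isomorphism that also carries plane forests onto special plane forests. We then show that both conditions disappear if homogeneity is not required: such an isomorphism exists over ℤ. Finally, we determine the integral quadratic form on special plane forests, which proves a conjecture of Foissy.

## 1. Introduction

### Setting

A *plane poset* is a finite set with two partial orders $\le_h,\le_r$ such that any two distinct elements are comparable for exactly one of them. Let $\mathcal P$ be the free abelian group on their isomorphism classes. It is a graded Hopf algebra. The product $PQ$ puts $P$ to the left of $Q$, and $\Delta P=\sum (P\setminus I)\otimes I$, summed over the upper sets $I$ for $\le_h$.

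The pairing $\langle P,Q\rangle$ counts the bijections $f:P\to Q$ such that $f$ and $f^{-1}$ both send $\le_h$ into $\le_r$. It is a symmetric Hopf pairing [MR]. Plane forests and posets "without N" span Hopf subalgebras $\mathcal F\subset\mathcal W\subset\mathcal P$.

Let $\mathcal S=\mathbf{FQSym}$ be the Hopf algebra of permutations over ℤ. Its product is the shifted shuffle, its coproduct cuts and standardizes, and $\langle\sigma,\tau\rangle=\delta_{\sigma,\tau^{-1}}$.

Label a plane poset by the total order $\le_h\cup\le_r$. Summing the linear extensions of $\le_h$ defines a Hopf isomorphism $\Theta:\mathcal P\to\mathcal S$, which is *not* an isometry. Put $\mathcal Y=\Theta(\mathcal F)$; this is the Loday–Ronco algebra. By [F1, Theorem 4.2 and Corollary 4.5], $\mathcal S$ and $\mathcal Y$, with their pairings, are the algebras $\mathcal H_{SPP}$ and $\mathcal H_{SPF}$ of special plane posets and special plane forests.

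A subscript $R$ denotes extension of scalars. The *norm* of $x$ is $\langle x,x\rangle$.

### Previous results

We cite the corrected arXiv version of [F1], whose last section was revised after Grinberg found an error in a lemma on integral matrices. The best results I know of are the following.

1. Over a field $K$, a homogeneous isometric Hopf isomorphism $\mathcal P_K\to\mathcal S_K$ exists if and only if $\operatorname{char}K\ne2$ and $-1$ is a square [F1, Theorem 7.5].
2. It can be chosen to respect the forest subalgebras if $K$ is also algebraically closed [F1, Proposition 7.4]. In the remark after Theorem 7.5, Foissy conjectures that $\mathcal Y_K$ has an orthonormal basis under the conditions of item 1. This would remove algebraic closure.
3. Over a field of characteristic zero, $\mathcal S$, $\mathcal Y$ and many other free and cofree Hopf algebras are isomorphic as ungraded Hopf algebras [F3]. That statement does not concern pairings.
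4. The pairing on $\mathcal Y_K$ is nondegenerate [F1, Corollary 6.6]. The Gram matrices of the Loday–Ronco algebra were studied earlier in [HNT], as conjectural Cartan matrices.

### New results

**Theorem A.** *For a commutative ring $R$, the following are equivalent.*

- (a) *There is a homogeneous isometric Hopf isomorphism $\mathcal P_R\to\mathcal S_R$.*
- (b) *There is a homogeneous isometric Hopf isomorphism $\mathcal F_R\to\mathcal Y_R$.*
- (c) *There is an isomorphism as in* (a) *that maps $\mathcal F_R$ onto $\mathcal Y_R$.*
- (d) *In $R$, the element $2$ is invertible and $-1$ is a square.*

Thus a single isomorphism, defined over $\mathbb Z[i,\frac12]$, covers every possible case.

**Theorem B.** *Over ℤ, and hence over every commutative ring, there is an isometric Hopf isomorphism $\mathcal P\to\mathcal S$ mapping $\mathcal F$ onto $\mathcal Y$. Moreover, any two of $\mathcal F,\mathcal W,\mathcal P,\mathcal Y,\mathcal S$ are isometrically isomorphic as Hopf algebras over ℤ. These isomorphisms are not required to be homogeneous.*

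So the two obstructions in Foissy's theorem come entirely from the grading. For these five algebras, Theorem B also extends item 3 to all rings and makes it respect the pairings. It follows from a general uniqueness theorem, Theorem 6.1.

**Theorem C.** *Let $C_n$ be the Catalan number. The lattice $\mathcal Y_n$ has an orthogonal ℤ-basis consisting of $p_n$ vectors of norm $1$ and $q_n$ vectors of norm $-1$, where*
$$p_n+q_n=C_n,\qquad p_n-q_n=\binom n{\lfloor n/2\rfloor}.$$
*Consequently, all the $(\mathcal Y_n)_R$ have orthonormal bases if and only if $-1$ is a square in $R$.*

This proves Foissy's conjecture, and shows that its hypothesis on the characteristic is unnecessary.

## 2. Preliminaries

A *lattice* over a principal ideal domain $R$ is a free module of finite rank with a symmetric bilinear form. It is *unimodular* if its determinant is a unit. The *hyperbolic plane* $U$ has a basis $e,e^*$ of vectors of norm $0$ with $\langle e,e^*\rangle=1$.

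We use the classical theorem that an indefinite unimodular ℤ-lattice containing a vector of odd norm has an orthogonal basis with norms $\pm1$ [S, Chapter V, Theorem 4].

A *Hopf lattice* is a graded connected Hopf $R$-algebra $H$ that is free as an algebra on homogeneous generators, together with a homogeneous symmetric Hopf pairing making each $H_n$ a unimodular lattice.

A *pair* $(H,h)$ consists of a Hopf lattice $H$ and a graded Hopf subalgebra $h$ such that:

- each $h_n$ is unimodular;
- $H$ has a homogeneous free generating set $Y\sqcup X$ with $Y$ generating $h$.

We allow $h=R$.

The algebras $\mathcal F,\mathcal W,\mathcal P$ are free on their connected posets, and their pairings are nondegenerate over every field [F2]. Over every field, $\Theta$ is bijective and $\mathcal Y$ is nondegenerate [F1]. The corresponding integer determinants are therefore $\pm1$. Hence all five algebras are Hopf lattices over ℤ, and $(\mathcal P,\mathcal F)$, $(\mathcal W,\mathcal F)$, $(\mathcal S,\mathcal Y)$ are pairs.

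Write $H^+$ for the augmentation ideal, $\tilde\Delta$ for the reduced coproduct, and $D=(H^+)^2$. For $n\ge1$ put
$$E_n=D_n+h_n,\qquad \Pi_n(H,h)=E_n^\perp\subset H_n.$$
Both $D_n$ and $E_n$ are spanned by monomials in the generators, so they are direct summands. By adjunction, $D_n^\perp$ is the module of primitive elements of degree $n$. Thus $\Pi_n(H,h)$ consists of the primitives of degree $n$ orthogonal to $h$.

Since $H$ is free, multiplication induces an isomorphism
$$(H^+\otimes H^+)\big/\operatorname{span}\{xy\otimes z-x\otimes yz:\ x,y,z\in H^+\}\ \cong\ D.\tag{1}$$

## 3. Primitive elements of small norm

In this section everything is over ℤ. The symbol $\bullet$ denotes the poset or permutation of size one.

### 3.1. The Loday–Ronco algebra

Write $\tau[k]$ for the word $\tau$ with all letters increased by $k$. For $\sigma\in\mathfrak S_k$, let $m(\sigma,\tau)$ be the sum of the words formed by the letter $k+1$ followed by a shuffle of $\sigma$ and $\tau[k+1]$. Extend $m$ bilinearly.

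**Lemma 3.1.** *The map $m$ restricts to a linear isomorphism $\mathcal Y\otimes\mathcal Y\to\mathcal Y^+$.*

*Proof.* Identify forests with their images under $\Theta$. Let $t_1,\dots,t_k$ be trees, and let $y_j$ be $t_j$ without its root. Sorting linear extensions by their first letter gives
$$t_1\cdots t_k=\sum_{j=1}^k m(t_1\cdots t_{j-1},\ y_jt_{j+1}\cdots t_k).$$
Solve for the last summand. Induction on the number of trees of $x$ then shows that $m(x,y)\in\mathcal Y$ for all forests $x,y$. The same identity shows surjectivity. The ranks agree by the Catalan recursion. ∎

For $\sigma\in\mathfrak S_n$, let $a\sigma$ be the word $1\,\sigma[1]$ and let $b\sigma$ be the word $(n+1)\,\sigma$. These are values of $m$ with one empty argument, so $a$ and $b$ preserve $\mathcal Y$. In positive degree,
$$\tilde\Delta(ax)=\bullet\otimes x+(a\otimes\mathrm{id})\tilde\Delta x,\qquad \tilde\Delta(bx)=\bullet\otimes x+(b\otimes\mathrm{id})\tilde\Delta x.\tag{2}$$
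Hence $T=a-b$ sends primitives of $\mathcal Y$ to primitives of $\mathcal Y$.

Define $g\sigma=\tau$ if $\sigma$ is the word $\tau[1]\,1$, and $g\sigma=0$ if $\sigma$ does not end in $1$. On permutations of positive degree one checks directly that
$$\langle ax,ay\rangle=\langle x,y\rangle,\quad \langle ax,by\rangle=0,\quad \langle bx,by\rangle=\langle gx,gy\rangle,\quad ga=0,\quad gb=bg.$$
Therefore
$$\langle Tx,Ty\rangle=\langle x,y\rangle+\langle gx,gy\rangle,\qquad gT=-bg.\tag{3}$$
Suppose $x,y$ have degree at least $2$ and $g^2x=g^2y=0$. Then $g^2Tx=g^2Ty=0$ and $\langle gTx,gTy\rangle=\langle g^2x,g^2y\rangle=0$. For such $x,y$, induction gives
$$\langle T^kx,T^ky\rangle=\langle x,y\rangle+\langle gx,gy\rangle\qquad(k\ge1).\tag{4}$$

**Lemma 3.2.** *The lattice $\Pi_4(\mathcal Y,\mathbb Z)$ contains two orthogonal vectors of norms $1$ and $4$. For $n\ge5$, $\Pi_n(\mathcal Y,\mathbb Z)$ contains two orthogonal vectors of norms $1$ and $-1$.*

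*Proof.* The elements $12$ and $132+312$ of $\mathcal Y$ have reduced coproducts $\bullet\otimes\bullet$ and $\bullet\otimes\bullet^2+\bullet^2\otimes\bullet$. These commute with $\Delta\bullet$. So the commutators
$$r=[\bullet,12],\qquad \rho=[\bullet,132+312]$$
are primitive. They lie in $D$, so they are orthogonal to every primitive, including themselves. Also $gr=12$ and $g\rho=132+312$.

Let $p=12-21$ and $q=Tp=123-132-312+321$. Both are primitive, $q$ has norm $3$, and $gq=21$. By (3), $Tr$ and $Tq$ are orthogonal, of norms $1$ and $4$.

Next put $s=m(\bullet,p)-bap-a(\bullet p-ap)\in\mathcal Y_4$. Explicitly,
$$\begin{aligned}s={}&2134+2314+2341-2143-2413-2431\\&-4123+4132-1324-1342+1423+1432.\end{aligned}$$
Cutting the first six words gives
$$\tilde\Delta\, m(\bullet,p)=\bullet\otimes\bullet p+21\otimes p+ap\otimes\bullet.$$
With (2) and $\tilde\Delta(\bullet p-ap)=p\otimes\bullet$, this shows that $s$ is primitive.

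Four involutions occur in $s$, namely $2134$, $2143$, $1324$ and $1432$. Three pairs of mutually inverse permutations occur, each with opposite signs: $\{2341,4123\}$, $\{2431,4132\}$ and $\{1342,1423\}$. So $s$ has norm $4-6=-2$. Moreover $gs=123-132$.

Since $g^2\rho=g^2s=0$, formula (4) shows that $(T^k\rho,T^ks)$ has Gram matrix
$$\begin{pmatrix}1&-1\\-1&0\end{pmatrix}\qquad(k\ge1).$$
The required vectors are $T^{n-4}\rho$ and $T^{n-4}(\rho+s)$. ∎

### 3.2. Permutations relative to forests

**Lemma 3.3.** *The lattice $\Pi_n(\mathcal S,\mathcal Y)$ contains a vector of norm $1$ for $n\ge3$, two orthonormal vectors for $n\ge4$, and a vector of norm $-1$ for $n\ge7$.*

*Proof.* Suppose $\sigma(1)=k\ge2$ and $\sigma(n)=k+1$. Let $\sigma'$ be obtained by exchanging these two letters, and put $d_\sigma=\sigma-\sigma'$. Every proper cut separates $k$ from $k+1$, so $d_\sigma$ is primitive.

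For a forest $F$, the number $\langle\sigma,\Theta F\rangle$ is $1$ if $\sigma$ is increasing on $(F,\le_h)$, and $0$ otherwise. The maps $\sigma$ and $\sigma'$ order all pairs of vertices in the same way, except the pair $\{1,n\}$. If $1<_hn$, then $F$ is a tree with root $1$. In that case neither map is increasing, because neither sends $1$ to $1$. Thus $d_\sigma\perp\mathcal Y$.

For $n\ge4$ and $w\in\mathfrak S_{n-4}$, let $\sigma_w$ be the word $2\,1\,n\,w[3]\,3$. Then $\sigma_w^{-1}=\sigma_{w^{-1}}$. The inverses of all the $\sigma_w$ and $\sigma'_w$ begin with $2$, whereas $\sigma_w'$ begins with $3$. Hence $w\mapsto d_{\sigma_w}$ is an isometric embedding of $\mathcal S_{n-4}$. Its image contains a vector of norm $1$. For $n\ge7$ it also contains a vector of norm $-1$: the image of $\mathrm{id}+w-w^{-1}$, where $w\neq w^{-1}$.

Finally, for $n\ge3$ let $\tau$ be the involution $(n-1)\cdots2\,1\,n$. The inverses of $\tau$ and $\tau'$ begin with $n-1$, while $\tau'$ begins with $n$. So $d_\tau$ has norm $1$. For $n\ge4$ neither $\tau$ nor $\tau'$ begins with $2$, so $d_\tau$ is orthogonal to every $d_{\sigma_w}$. ∎

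### 3.3. Plane posets and plane forests

Let $\ell_n$ be the chain with $n$ elements for $\le_h$. Let $P\triangleleft Q$ be the ordinal sum, in which all of $P$ is below all of $Q$ for $\le_h$. This operation preserves $\mathcal W$. Put $V=\bullet\triangleleft\bullet^2$ and $\bar V=\bullet^2\triangleleft\bullet$.

**Lemma 3.4.** *For $n\ge3$, the lattice $\Pi_n(\mathcal W,\mathcal F)\subset\Pi_n(\mathcal P,\mathcal F)$ contains a vector $z_n$ of norm $(-1)^n$.*

*Proof.* Put $\delta P=\sum P_1\otimes P_2$, summed over the factorizations $P=P_1P_2$ into nonempty posets. For $x,y$ of positive degree, the definitions give the following identities (compare [F2]):
$$\langle x\triangleleft y,z\rangle=\langle x\otimes y,\delta z\rangle,\qquad \delta(x\triangleleft y)=0.\tag{5}$$
An upper set of $P\triangleleft Q$ either is contained in $Q$ or contains $Q$. Hence $\tilde\Delta(x\triangleleft y)=x\otimes y$ when $x,y$ are primitive.

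Take $z_3=\ell_2\bullet-V-\bar V+\ell_3$. It is primitive, because
$$\begin{aligned}
\tilde\Delta(\ell_2\bullet)&=(\ell_2+\bullet^2)\otimes\bullet+\bullet\otimes(\ell_2+\bullet^2),&\tilde\Delta V&=2\ell_2\otimes\bullet+\bullet\otimes\bullet^2,\\
\tilde\Delta\ell_3&=\ell_2\otimes\bullet+\bullet\otimes\ell_2,&\tilde\Delta\bar V&=\bullet^2\otimes\bullet+2\bullet\otimes\ell_2.
\end{aligned}$$
We have $\delta z_3=\ell_2\otimes\bullet$. By (5), $z_3$ pairs to $0$ with $V$ and $\ell_3$, and to $1$ with $\bar V$. So $z_3\perp\mathcal F$, and $z_3$ has norm $-1$.

Given $z=z_n$, put
$$z_{n+1}=z\bullet-z\triangleleft\bullet-\bullet\triangleleft z.$$
This element is primitive. Each of its terms is orthogonal to $\mathcal F$, because $\Delta$ and $\delta$ map $\mathcal F$ into $\mathcal F\otimes\mathcal F$. We have $\delta z_{n+1}=z\otimes\bullet+(\delta z)(1\otimes\bullet)$, and the second summand lies in $\mathcal P\otimes D$. Since primitives are orthogonal to $D$,
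$$\langle z_{n+1},z_{n+1}\rangle=-\langle z\otimes\bullet+\bullet\otimes z,\ \delta z_{n+1}\rangle=-\langle z,z\rangle.\qquad∎$$

**Lemma 3.5.** *For $n\ge1$, $\mathcal F_n\oplus\mathcal F_{n+1}$ contains a primitive element of norm $(-1)^n$.*

*Proof.* The series $L(t)=\sum_{n\ge0}\ell_nt^n$ is grouplike. So the coefficients $\Psi_n$ of $\Psi(t)=L(t)^{-1}\,tL'(t)$ are primitive. They are the usual noncommutative power sums.

The map $\langle L(u),\cdot\rangle$ is multiplicative and sends $L(t)$ to $1+ut$. It therefore sends $\Psi(t)$ to $ut/(1+ut)$. Thus $\langle\ell_n,\Psi_n\rangle=(-1)^{n-1}$. Since $\Psi_n\equiv n\ell_n$ modulo $D$, the norm of $\Psi_n$ is $(-1)^{n-1}n$. Take $\Psi_n+\Psi_{n+1}$. ∎

## 4. An integral extension lemma

Foissy builds isometries degree by degree using Witt's extension theorem, which fails over general rings. We use the following substitute. Results of this type are classical (see for instance [J]). We include a proof, based on Eichler's transvections.

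**Lemma 4.1.** *Let $R$ be a principal ideal domain containing $\frac12$. Let $L,L'$ be unimodular lattices with $L\perp U\cong L'\perp U$. Let $f:E\to E'$ be a bijective isometry between direct summands of $L$ and $L'$, possibly degenerate. If $E^\perp$ or $E'^\perp$ contains a hyperbolic plane, then $f$ extends to an isometry $L\to L'$.*

*Proof.* By symmetry, assume that $E^\perp$ contains a hyperbolic plane $U_1$.

*Step 1: $f$ extends after adding hyperbolic planes.* Put $M=L\perp U$. Give $M\oplus E\oplus E^*$ the norm $(v,x,\xi)\mapsto\langle v,v\rangle+2\xi(x)$. This lattice is $L\perp U^k$ with $k=1+\operatorname{rank}E$.

Choose a linear projection $\pi:M\to E$, with adjoint $\pi^*:E^*\to M$. Write $\hat v=\langle v,\cdot\rangle|_E$. Expanding norms shows that the maps
$$\begin{aligned}(v,x,\xi)&\mapsto(v-\pi^*\xi,\ x+\pi v-\tfrac12\pi\pi^*\xi,\ \xi),\\ (v,x,\xi)&\mapsto(v-x,\ x,\ \xi+\hat v-\tfrac12\hat x)\end{aligned}$$
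are isometries. Let $\Gamma$ be the first followed by the second. For $x\in E$ we have $\Gamma(x,0,0)=(0,x,\frac12\hat x)$.

Define $M'$ and $\Gamma'$ in the same way, and let $\theta:M\to M'$ be any isometry. Then
$$F=\Gamma'^{-1}\circ\big(\theta\oplus f\oplus(f^*)^{-1}\big)\circ\Gamma$$
is an isometry $L\perp U^k\to L'\perp U^k$ extending $f$.

*Step 2: cancellation.* Write $F:N\perp U\to N'\perp U$, where $N=L\perp U^{k-1}$ and $N'=L'\perp U^{k-1}$. Let $K$ be the orthogonal complement of $E$ in $N\perp U$. It contains $U$ and $U_1$, as well as $u=F^{-1}e$ and $u^*=F^{-1}e^*$.

Let $G$ be the group of isometries of $N\perp U$ fixing $E$ pointwise. We show that some $\gamma\in G$ sends $(u,u^*)$ to $(e,e^*)$. If $c,w\in K$ satisfy $\langle c,c\rangle=\langle c,w\rangle=0$, then $G$ contains the transvection
$$t_{c,w}(v)=v+\langle v,c\rangle w-\langle v,w\rangle c-\tfrac12\langle w,w\rangle\langle v,c\rangle c.$$

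Identify $U_1\perp U$ with the $2\times2$ matrices with norm $2\det$, so that $U_1$ is the diagonal. Left and right multiplication by $SL_2(R)$, extended by the identity on the orthogonal complement, belong to $G$. By the Smith normal form, we may therefore assume $u\in N$.

Let $w$ be the $N$-component of $u^*$. Then $w\in K$ and $\langle u,w\rangle=1$, so
$$t_{e,-w}(u)=u+e,\qquad t_{e^*,-u}(u+e)=e.$$
We may thus assume $u=e$. Then $u^*=e^*+w'-\frac12\langle w',w'\rangle e$ for some $w'\in K\cap N$. The map $t_{e,-w'}$ fixes $e$ and sends $u^*$ to $e^*$. This produces $\gamma$.

Now $F\gamma^{-1}$ maps $U$ onto $U$, so it restricts to an isometry $N\to N'$ extending $f$. Repeat until $k=0$. ∎

## 5. Proof of Theorem A

Clearly (c) implies (a) and (b).

**Necessity of (d).** Let $\phi$ be as in (a) or (b). Then $\phi(\bullet)=c\,\bullet$ with $c^2=1$. Write $\phi(\ell_2)=\alpha\cdot12+\beta\cdot21$. The coproduct gives $\alpha+\beta=1$. Since $\ell_2$ has norm $0$, we have $\alpha^2+\beta^2=0$. Hence $2\alpha\beta=1$ and $(\alpha-\beta)^2=-1$.

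It remains to prove (c) over the principal ideal domain $\Lambda=\mathbb Z[i,\frac12]$, since (d) provides a ring homomorphism $\Lambda\to R$. For the rest of this section the scalars are $\Lambda$.

Two orthogonal vectors with norms $(1,1)$, $(1,-1)$ or $(1,4)$ span a hyperbolic plane over $\Lambda$. If $L$ is a unimodular ℤ-lattice, then $L\perp\langle1\rangle\perp\langle-1\rangle$ is odd and indefinite, so it is diagonal with entries $\pm1$. Thus $L_\Lambda\perp U$ has an orthonormal basis. The hypothesis $L\perp U\cong L'\perp U$ of Lemma 4.1 therefore holds over $\Lambda$ for any two unimodular ℤ-lattices of equal rank.

**The inductive step.** This follows the scheme of [F1, §7.1]. Let $(H,h)$ and $(H',h')$ be pairs, and let $\psi:h\to h'$ be a homogeneous isometric Hopf isomorphism. Suppose we have bijective isometries $\phi:H_k\to H'_k$ for $k<n$ that extend $\psi$ and are multiplicative in total degree less than $n$. By adjunction, they commute with $\Delta$ in those degrees.

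By (1), the rule $f(xy)=\phi(x)\phi(y)$ defines a bijection $D_n\to D'_n$. It agrees with $\psi$ on $D_n\cap h_n=((h^+)^2)_n$, and maps this module onto $D'_n\cap h'_n$. So it combines with $\psi$ to give a bijection $f:E_n\to E'_n$.

For $z\in E_n$ we have $\tilde\Delta f(z)=(\phi\otimes\phi)\tilde\Delta z$. On $h_n$ this holds by hypothesis, and on products it follows from the multiplicativity of $\Delta$. Hence $\langle f(xy),f(z)\rangle=\langle xy,z\rangle$. As $\psi$ is isometric, $f$ is an isometry.

Any extension of $f$ to an isometry $H_n\to H'_n$ continues the induction. If we can extend in every degree, we obtain a homogeneous isometric Hopf isomorphism extending $\psi$.

**From $\mathcal F$ to $\mathcal Y$.** Here $h=h'=\Lambda$. Put $\alpha=\frac{1+i}2$ and $\beta=\frac{1-i}2$. In degrees $1$ and $2$ take
$$\phi(\bullet)=\bullet,\qquad \phi(\bullet^2)=12+21,\qquad\phi(\ell_2)=\alpha\cdot12+\beta\cdot21.$$
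In degree $3$ use the basis $(123,\ 132,\ 213+231,\ 312,\ 321)$ of $\mathcal Y_3$. In this basis the norm is $y_1^2+y_2^2+y_3^2+2y_3y_4+y_5^2$. Multiplicativity forces
$$\phi(\bullet^3)=(1,1,1,1,1),\quad \phi(\ell_2\bullet)=(\alpha,\alpha,\beta,\alpha,\beta),\quad \phi(\bullet\ell_2)=(\alpha,\beta,\alpha,\beta,\beta).$$
Define
$$\phi(V)=(\alpha,\ \alpha-\tfrac14,\ \tfrac14,\ \beta-\tfrac14,\ \beta),\qquad \phi(\ell_3)=(\alpha,0,0,0,\beta).$$
The pairings of $V$ and $\ell_3$ with $(\bullet^3,\ell_2\bullet,\bullet\ell_2,V,\ell_3)$ are $(2,0,1,0,0)$ and $(1,0,0,0,0)$ respectively. Substitution gives the same values for their images. So $\phi$ preserves the form in degree $3$. It is bijective, because both lattices are unimodular of rank $5$.

For $n\ge4$, Lemma 3.2 provides a hyperbolic plane in $(E_n')^\perp$, and Lemma 4.1 extends $f$. We obtain a homogeneous isometric Hopf isomorphism $\psi:\mathcal F_\Lambda\to\mathcal Y_\Lambda$.

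**From $\mathcal P$ to $\mathcal S$.** Apply the induction to the pairs $(\mathcal P,\mathcal F)$ and $(\mathcal S,\mathcal Y)$, with this $\psi$. In degrees at most $2$ there is nothing to extend.

In degree $3$ we have $E_3=\mathcal F_3$. Lemmas 3.3 and 3.4 give
$$\mathcal P_3=\mathcal F_3\perp\Lambda z_3,\qquad \mathcal S_3=\mathcal Y_3\perp\Lambda d,$$
where $z_3$ has norm $-1$ and $d$ has norm $1$. Send $z_3$ to $i\,d$.

For $n\ge4$, Lemma 3.3 provides a hyperbolic plane in $(E_n')^\perp$, and Lemma 4.1 applies again. This proves (c). ∎

## 6. Proof of Theorem B

We now work over ℤ. Call a pair $(H,h)$ *generic* if it satisfies the following two conditions.

- **(G1)** For every $N$, the group $\bigoplus_{n>N}\Pi_n(H,h)$ contains elements of norms $1$ and $-1$.
- **(G2)** For infinitely many $n$, some $z\in\Pi_n(H,h)$ maps to a member of a basis of $H_n/E_n$.

Any $z\in\Pi_n(H,h)$ of norm $\pm1$ has the property in (G2). Indeed, $\langle z,\cdot\rangle$ kills $E_n$ and takes the value $\pm1$ at $z$.

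**Theorem 6.1.** *Let $(H,h)$ and $(H',h')$ be generic pairs. Every isometric Hopf isomorphism $\psi:h\to h'$, homogeneous or not, extends to an isometric Hopf isomorphism $H\to H'$.*

*Proof.* We use a back-and-forth construction in the manner of Cantor and Fraïssé. Let $Y\sqcup X$ be the generators of the pair $(H,h)$. Let $H[N]$ be the Hopf subalgebra generated by $h$ and the finite set $X_{\le N}$.

Call a finite sequence $v_1,\dots,v_k$ in $H^+$ *triangular* if:

- the elements of $Y$ together with $v_1,\dots,v_k$ freely generate a subalgebra;
- $\tilde\Delta v_j\in A_{j-1}^+\otimes A_{j-1}^+$ for every $j$, where $A_j$ is generated by $h,v_1,\dots,v_j$.

Call it *admissible* if it can be prolonged to a triangular sequence that, together with $h$, generates some $H[N]$. It can then be so prolonged for every larger $N$, by appending elements of $X$ in order of degree. We use the same terms in $H'$.

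A *partial isomorphism* consists of admissible sequences $v_1,\dots,v_k$ and $v'_1,\dots,v'_k$ with the following property. Let $A$ and $A'$ be the algebras they generate together with $h$ and $h'$. Then the algebra map $\phi:A\to A'$ that extends $\psi$ and sends $v_j$ to $v'_j$ is an isometric Hopf isomorphism. The empty sequences form a partial isomorphism.

**Claim.** *Given a partial isomorphism and an element $v$ such that $v_1,\dots,v_k,v$ is admissible, there is $v'\in H'$ such that appending $v$ and $v'$ gives a partial isomorphism.*

*Step 1: the coproduct.* Put $\omega=(\phi\otimes\phi)\tilde\Delta v$. Coassociativity gives $(\tilde\Delta\otimes\mathrm{id})\omega=(\mathrm{id}\otimes\tilde\Delta)\omega$. By (1), the rule $xy\mapsto\langle\omega,x\otimes y\rangle$ defines a linear form on $D'$, and this form vanishes in large degrees.

Each $D'_n$ is a summand of the unimodular lattice $H'_n$. So the form is represented by some $u\in H'^+$. Then $\tilde\Delta u=\omega$.

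*Step 2: the pairing with $A'$.* Define a linear form on $A'$ by
$$\lambda(\phi x)=\langle v,x\rangle-\langle u,\phi x\rangle.$$
It kills $1$, and by Step 1 it kills $(A'^+)^2$.

Prolong $(v'_j)$ to generate $H'[N]$, and adjoin $X'_{>N}$. Together with $Y'$, this gives a free generating set of $H'$ contained in $H'^+$. Let $\mu$ be the linear form on $H'$ that kills $1$ and $D'$, agrees with $\lambda$ on $Y'$ and on the $v'_j$, and kills the other generators. Then $\mu|_{A'}=\lambda$.

Let $v_0$ be the orthogonal projection of $v$ on $h$. On $h'$ we have $\mu=\langle\psi v_0-u,\cdot\rangle$, which vanishes in large degrees. Since $H'_n$ is spanned by $D'_n$, $h'_n$ and $X'_n$, the form $\mu$ vanishes on $H'_n$ for large $n$.

Thus $\mu=\langle p,\cdot\rangle$ for some $p\in H'^+$. This element is primitive, because $p\perp D'$. Replace $u$ by $u+p$. We now have
$$\tilde\Delta u=\omega,\qquad \langle u,\phi x\rangle=\langle v,x\rangle\quad(x\in A).\tag{6}$$

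*Step 3: the norm.* Enlarge $N$ so that all components of $u,v'_1,\dots,v'_k$ have degree at most $N$. Every element of $\bigoplus_{n>N}\Pi_n(H',h')$ is then orthogonal to $u$, to the $v'_j$, to $h'$ and to $D'$. In particular, it is orthogonal to $A'$.

By (G1), choose $e_1,e_2,e_3$ in this sum with norms $1,1,-1$, supported in pairwise disjoint sets of degrees. Then choose $z$ as in (G2), in a degree $n$ larger than all those used so far.

Every odd integer is a difference of two squares, so $c_1^2+c_2^2-c_3^2$ represents every integer. We can therefore choose integers $c_j$ such that
$$v'=u+c_1e_1+c_2e_2+c_3e_3+z$$
has the same norm as $v$. The identities (6) still hold with $v'$ in place of $u$.

*Step 4: admissibility.* Prolong $(v'_j)$ by $w_1,\dots,w_r$ to generate $H'[n-1]$. Choose $z_2,\dots,z_s\in H'_n$ so that $z,z_2,\dots,z_s$ maps to a basis of $H'_n/E'_n$.

Since $v'-z\in H'[n-1]$, the list $v',z_2,\dots,z_s$ is obtained from $X'_n$ by an invertible integer matrix followed by the addition of elements of $H'[n-1]$. Such a substitution is an automorphism of the free algebra $H'[n]$. Since also $\tilde\Delta v'\in A'^+\otimes A'^+$, the sequence
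$$v'_1,\dots,v'_k,\ v',\ w_1,\dots,w_r,\ z_2,\dots,z_s$$
is triangular, and together with $h'$ it generates $H'[n]$. Hence $v'_1,\dots,v'_k,v'$ is admissible.

*Step 5: the isometry.* By Step 4 and (6), the assignment $v\mapsto v'$ extends $\phi$ to a Hopf isomorphism defined on the algebra $B$ generated by $A$ and $v$. It preserves the pairing on the subcoalgebra $C=A+\mathbb Zv$, which generates $B$. Apply the identity
$$\langle x_1\cdots x_j,y\rangle=\langle x_1\otimes\cdots\otimes x_j,\Delta^{(j-1)}y\rangle\qquad(x_1,\dots,x_j\in C)$$
first with $y\in C$, and then with $y\in B$. The first application shows that the pairing is preserved on $B\times C$. By symmetry, the second shows that it is preserved on $B\times B$. This proves the Claim.

By finitely many applications of the Claim, any partial isomorphism extends to one whose domain contains a prescribed $H[N]$. Exchanging the two pairs, it then extends to one whose image contains $H'[N]$. Do this for $N=1,2,\dots$ and take the union. ∎

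**Proof of Theorem B.** By Lemmas 3.2–3.4, the pairs $(\mathcal Y,\mathbb Z)$, $(\mathcal S,\mathcal Y)$, $(\mathcal P,\mathcal F)$ and $(\mathcal W,\mathcal F)$ are generic. The same homogeneous elements show that $(\mathcal S,\mathbb Z)$, $(\mathcal P,\mathbb Z)$ and $(\mathcal W,\mathbb Z)$ are generic.

The pair $(\mathcal F,\mathbb Z)$ satisfies (G1) by Lemma 3.5. When $h=\mathbb Z$, condition (G2) depends only on the graded Hopf algebra. It therefore passes from $\mathcal Y$ to $\mathcal F$ through $\Theta$.

Theorem 6.1 with $h=h'=\mathbb Z$ shows that the five algebras are isometrically isomorphic. Choose such an isomorphism $\psi:\mathcal F\to\mathcal Y$. Theorem 6.1, applied to $(\mathcal P,\mathcal F)$ and $(\mathcal S,\mathcal Y)$, extends it to $\mathcal P\to\mathcal S$. ∎

## 7. Proof of Theorem C

We first compute the signature. We use left-to-right minima, in the spirit of the "saillances" of [HNT].

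Define $[\,]=1$ and $[x_1|\cdots|x_r]=m([x_2|\cdots|x_r],x_1)$. By Lemma 3.1,
$$\mathcal Y_n=\bigoplus_c\mathcal Y_c,\qquad \mathcal Y_c=[\mathcal Y_{c_1}|\cdots|\mathcal Y_{c_r}]\cong\mathcal Y_{c_1}\otimes\cdots\otimes\mathcal Y_{c_r}.$$
Here $c$ runs over the sequences of nonnegative integers with $r+\sum c_j=n$.

Let $w\in\mathfrak S_n$ have left-to-right minima $\mu_1>\dots>\mu_r=1$, and put $\mu_0=n+1$. Let $w^{(j)}$ be the subword of letters with values strictly between $\mu_j$ and $\mu_{j-1}$, and let $c_j(w)$ be its length. By induction, $[\sigma_1|\cdots|\sigma_r]$ is the sum of all $w$ with $r$ left-to-right minima such that each $w^{(j)}$ standardizes to $\sigma_j$.

Let $d_j(w)$ be the number of letters located between $\mu_j$ and $\mu_{j+1}$, or after $\mu_r$ if $j=r$. The left-to-right minima of $w^{-1}$ are the positions of the $\mu_j$. So $c(w^{-1})$ is the reversal of $d(w)$.

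A letter counted by $d_1,\dots,d_j$ exceeds $\mu_j$. Hence
$$d_1+\dots+d_j\le c_1+\dots+c_j\qquad(1\le j\le r).$$
Put $\kappa(c)=\sum_j(r+1-2j)c_j$. This changes sign when $c$ is reversed, so
$$\kappa(c(w))+\kappa(c(w^{-1}))=2\sum_{j=1}^r\sum_{l\le j}(c_l-d_l)\ge0.$$
Equality holds exactly when $c(w)=d(w)$, that is, when $w=\mu_1w^{(1)}\cdots\mu_rw^{(r)}$.

It follows that $\langle\mathcal Y_c,\mathcal Y_{c'}\rangle=0$ whenever $\kappa(c)+\kappa(c')\le0$, unless $c'$ is the reversal of $c$. In that case only the block permutations just described contribute. Inverting one of them reverses the order of its blocks and inverts each block. Therefore
$$\big\langle[x_1|\cdots|x_r],[y_r|\cdots|y_1]\big\rangle=\prod_j\langle x_j,y_j\rangle\qquad(x_j,y_j\in\mathcal Y_{c_j}).\tag{7}$$

Over ℝ, rescale $\mathcal Y_c$ by $\varepsilon^{\kappa(c)}$ and let $\varepsilon\to0^+$. The form tends to the one that keeps only the pairings (7). This limit is nondegenerate, so it has the same signature as the original form.

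Choose an orthogonal basis with norms $\pm1$ in each $(\mathcal Y_k)_{\mathbb R}$. The brackets of these vectors form a basis indexed by words, and the limit form pairs each word only with its reversal. The contributions to the signature are as follows.

- A non-palindromic word and its reversal span a hyperbolic plane, and contribute $0$.
- A palindrome of even length contributes $1$.
- A palindrome of odd length contributes the norm of its middle letter.

Let $\Sigma(t)$ be the generating series of the signatures, and let $C(t)=\sum C_nt^n$. We obtain
$$\Sigma(t)=\frac{1+t\Sigma(t)}{1-t^2C(t^2)}=C(t^2)\big(1+t\Sigma(t)\big).$$
The series counting nonnegative walks from $0$ with steps $\pm1$ satisfies the same equation, as one sees by cutting a walk at its last visit to $0$. There are $\binom n{\lfloor n/2\rfloor}$ such walks of length $n$. This is therefore the signature of $\mathcal Y_n$.

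For $n\le2$, the permutations form an orthonormal basis of $\mathcal Y_n$. The lattice $\mathcal Y_3$ has four positive directions and one negative direction. The operator $a$ embeds $\mathcal Y_n$ isometrically in $\mathcal Y_{n+1}$, so $\mathcal Y_n$ is indefinite for all $n\ge3$. It is also unimodular, and it contains the vector $12\cdots n$ of norm $1$. By the classification recalled in §2, it has an orthogonal ℤ-basis with norms $\pm1$. The rank and the signature determine $p_n$ and $q_n$.

If $-1$ is a square in $R$, rescaling this basis makes it orthonormal. Conversely, $\mathcal Y_3$ has determinant $-1$, so an orthonormal basis of $(\mathcal Y_3)_R$ forces $-1$ to be a square. ∎

## References

- [F1] L. Foissy, *Plane posets, special posets, and permutations*, Adv. Math. 240 (2013); corrected version, arXiv:1109.1101.
- [F2] L. Foissy, *Algebraic structures on double and plane posets*, arXiv:1101.5231.
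- [F3] L. Foissy, *Free and cofree Hopf algebras*, arXiv:1010.5402.
- [HNT] F. Hivert, J.-C. Novelli and J.-Y. Thibon, *The algebra of binary search trees*, arXiv:math/0401089.
- [J] D. G. James, *On Witt's theorem for unimodular quadratic forms*, Pacific J. Math. 26 (1968), 303–316.
- [MR] C. Malvenuto and C. Reutenauer, *A self-dual Hopf algebra on double partially ordered sets*, arXiv:0905.3508.
- [S] J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.
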